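\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}

\title{A Short Proof of the Sharp Interface Limit for a\\
Navier--Stokes/Allen--Cahn System with Different Viscosities}
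\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels and Fei proved that, in a bounded planar domain, well-prepared solutions of a
Navier--Stokes/Allen--Cahn system with phase-dependent viscosity converge to a
two-phase Navier--Stokes flow coupled to convective mean curvature flow. We give a
short, self-contained proof of their theorem, with the same rates and on the whole
interval on which the limit is smooth. Completing one square yields the spectral
estimate, and a Wronskian identity bounds the capillary term by the same square.
One commutator formula for normal shifts of the interface gives both the
approximate solutions of all orders and the leading part of the error.
\end{abstract}

\section{Introduction and Main Result}

The region between two viscous fluids that do not mix can be modelled in two ways.
A sharp interface model represents it by a moving curve, across which the fluids
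are coupled by transmission conditions. A diffuse interface model uses a layer of
width $\eps$, in which an order parameter passes from one value to another. The
second description survives changes of topology and is convenient for computation.
To justify it, one has to show that it reproduces the first as $\eps\to0$.

Let $\Omega\subset\R^2$ be a bounded smooth domain. The diffuse model studied here
goes back to Liu and Shen \cite{LS}. Its unknowns are a velocity $v_\eps$, a
pressure $p_\eps$ and an order parameter $c_\eps$ on $\Omega\times(0,T_0)$:
\begin{align}
\p_tv_\eps+v_\eps\cdot\nabla v_\eps-\Div(2\nu(c_\eps)Dv_\eps)+\nabla p_\eps
 &=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\qquad \Div v_\eps=0,\label{NS}\\
\p_tc_\eps+v_\eps\cdot\nabla c_\eps&=\Delta c_\eps-\eps^{-2}f'(c_\eps),\label{AC}\\
(v_\eps,c_\eps)|_{\p\Omega}=(0,-1),\qquad
(v_\eps,c_\eps)|_{t=0}&=(v_{0,\eps},c_{0,\eps}).\label{BC}
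\end{align}
Here $Dv=\frac12(\nabla v+\nabla v^T)$ and the viscosity $\nu$ is smooth and
positive. The potential $f$ is smooth, with $f(\pm1)=f'(\pm1)=0<f''(\pm1)$ and
$f>0$ on $(-1,1)$.

In the limit, a smooth closed curve $\G_t=\p\Omega^+(t)\subset\Omega$ separates two
phases $\Omega^\pm(t)$, and
\begin{equation}\label{Limit}
\begin{aligned}
\p_tv_0^\pm+v_0^\pm\cdot\nabla v_0^\pm-\nu^\pm\Delta v_0^\pm+\nabla p_0^\pm=0,
 \qquad \Div v_0^\pm&=0&&\text{in }\Omega^\pm(t),\\
[\![2\nu^\pm Dv_0^\pm-p_0^\pm I]\!]n=-\sigma H_{\G_t}n,\qquad
 [\![v_0^\pm]\!]&=0&&\text{on }\G_t,\\
V_{\G_t}-n\cdot v_0^\pm&=H_{\G_t}&&\text{on }\G_t,\\
v_0^-&=0&&\text{on }\p\Omega.
\end{aligned}
\end{equation}
The unit normal $n$ points into $\Omega^+(t)$. It fixes the signs of the jump
$[\![\cdot]\!]$, the normal velocity $V_{\G_t}$ and the curvature $H_{\G_t}$.
The constants are $\nu^\pm=\nu(\pm1)$ and $\sigma=\int_\R(\theta_0')^2\,d\rho$, where
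the optimal profile $\theta_0$ is given by
\[
\theta_0''=f'(\theta_0),\qquad \theta_0(0)=0,\qquad \theta_0(\pm\infty)=\pm1 .
\]
For the local well-posedness of \eqref{Limit} see Abels and Moser \cite{AM}.

We recall the earlier work. De Mottoni and Schatzman \cite{DS} treated the
Allen--Cahn equation by building an accurate approximate solution and bounding the
spectrum of the linearization from below. Chen \cite{Chen} generalized the spectral
bound, and the method was carried over to other equations in \cite{ABC,CHL}. Abels
and Liu \cite{AL} added a Stokes flow with constant viscosity, for short times.
Abels and Fei \cite{AF} then proved the theorem below, using a refined spectral
decomposition from Abels and Marquardt \cite{AMa}. Variants with vanishing mobility
and with mass conservation are in \cite{AFM,AMu}. Abels, Fei, Liu and Moser
\cite{AFLM} obtain higher-order weighted estimates, also in three dimensions, for
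initial data that are close in stronger norms. Their proof builds on the earlier
expansions and spectral estimates. The relative entropy method of \cite{FLS} needs
no expansion. Hensel and Liu \cite{HL} applied it to \eqref{NS}--\eqref{BC} with
constant viscosity, and it gives convergence of low order in energy norms.

Let $H^1_{0,\sigma}$ be the space of divergence free fields in $H^1_0(\Omega)^2$.
About a strong solution we use only that $c_\eps$ is bounded and
\[
c_\eps\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2),\qquad
v_\eps\in H^1(0,T_0;(H^1_{0,\sigma})')\cap L^2(0,T_0;H^1_{0,\sigma}).
\]
Put $Q=\overline\Omega\times[0,T_0]$. The tubular neighborhoods $\G(\delta)$ and the
derivatives $\nabla_\tau,\p_n$ are defined in Section~\ref{sec:coord}.

\begin{thm}[{\cite[Theorem 1.1]{AF}}]\label{thm:main}
Fix $N\ge3$ and a smooth solution of \eqref{Limit} on $[0,T_0]$, $T_0<\infty$.
There exist smooth $c_{A,0}\colon\overline\Omega\to[-1,1]$ and
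$v_{A,0}\colon\overline\Omega\to\R^2$, depending on $\eps$, with the following
property. Suppose that $(v_\eps,c_\eps)$, $0<\eps\le1$, are strong solutions of
\eqref{NS}--\eqref{BC} with $|c_{0,\eps}|\le1$ and, for some $C_0>0$,
\begin{equation}\label{initial}
\|c_{0,\eps}-c_{A,0}\|_{L^2(\Omega)}+\eps^2\|\nabla(c_{0,\eps}-c_{A,0})\|_{L^2(\Omega)}
+\|v_{0,\eps}-v_{A,0}\|_{L^2(\Omega)}\le C_0\eps^{N+\frac12}.
\end{equation}
Then one can find $\eps_0,R>0$ and functions $c_A,v_A$ on $Q$, depending on $\eps$
and with initial values $c_{A,0},v_{A,0}$, such that for $\eps\le\eps_0$
\begin{subequations}\label{est}
\begin{align}
\sup_{0\le t\le T_0}\|(c_\eps-c_A)(t)\|_{L^2(\Omega)}
+\|\nabla(c_\eps-c_A)\|_{L^2(Q\setminus\G(\delta))}&\le R\eps^{N+\frac12},\label{est1}\\
\|\nabla_\tau(c_\eps-c_A)\|_{L^2(\G(2\delta))}
+\eps\|\p_n(c_\eps-c_A)\|_{L^2(\G(2\delta))}&\le R\eps^{N+\frac12},\label{est2}\\
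\|\nabla(c_\eps-c_A)\|_{L^\infty(0,T_0;L^2(\Omega))}
+\|\nabla^2(c_\eps-c_A)\|_{L^2(Q)}&\le R\eps^{N-\frac32},\label{est3}\\
\|v_\eps-v_A\|_{L^\infty(0,T_0;L^2(\Omega))}
+\|v_\eps-v_A\|_{L^2(0,T_0;H^1(\Omega))}&\le R\eps^{N+\frac12}.\label{est4}
\end{align}
\end{subequations}
As $\eps\to0$, $c_A\to\pm1$ uniformly on compact subsets of
$\Omega^\pm=\bigcup_t\Omega^\pm(t)\times\{t\}$, and $v_A=v_0^\pm+O(\eps)$ in
$L^\infty(Q)$.
\end{thm}

\begin{rem}
The proof works for every real $N>\frac52$. It gives
\[
(c_A,v_A)=(\bar c,\bar v)+\zeta h\,\p_n(\bar c,\bar v),\qquad
\bar c=\theta_0(d/\eps-\zeta\gamma)+O(\eps^2),
\]
where $d$ is the signed distance, $\zeta$ is a cutoff, and $\gamma,h$ are functions
on the interface. The smooth functions $\bar c,\bar v,\gamma$ do not depend on
$(v_\eps,c_\eps)$. As in \cite{AF}, the function $h$ does, and it is
$O(\eps^{N+1/2})$ in $L^\infty(0,T_0;H^1)$. In particular
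$\|c_\eps-\bar c\|_{L^\infty L^2}=O(\eps^N)$ and
$\|v_\eps-\bar v\|_{L^\infty L^2}=O(\eps^{N+1/2})$. We do not prescribe $\gamma$ at
$t=0$, so the layer of $c_{A,0}$ is centered within $O(\eps)$ of $\G_0$. A remark in
\cite{AF} describes initial data without this offset. That normalization is not
part of the theorem and is not claimed here.
\end{rem}

The proof keeps the general plan of \cite{DS,AF} and simplifies it in three places.
\begin{enumerate}
\item The linearized Allen--Cahn form controls an explicit square
$\|\nabla u-u\mathbf m\|^2$, and the linearized capillary stress is bounded by the
same square (Theorem~\ref{thm:spectral}). No eigenvalue problem and no decomposition
of the error in the normal variable are needed.
\item The approximate solution is improved by one order at a time, by an argument
that is the same at every order. Its velocity is exactly divergence free. There is
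no explicit recursion for expansion coefficients and no divergence error to repair.
\item A single formula (Lemma~\ref{lem:shift}) describes the effect of shifting the
interface, both in the construction and in the error estimate. The shift $h$ solves
a linear equation with a given right-hand side, so there is no fixed point argument,
and the estimate closes with one application of Gronwall's lemma.
\end{enumerate}

Several ideas are borrowed. Absorbing the leading error in a term linear in $h$,
where $h$ solves a parabolic equation driven by the velocity error, is due to
\cite{AF}, after a nonlinear version in \cite{AL}. A leading error built from
derivatives of both the order parameter and the velocity profile appears in
\cite{AFLM}. Extending data to negative times in order to avoid compatibility
conditions is also from \cite{AF}. Completing the square is the classical ground
state substitution of Jacobi; for its use with Allen--Cahn operators see
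\cite{FLWZ}. The induction on the order of the residual follows the pattern
explained by Grieser \cite{Gr}, and Lemma~\ref{lem:shift} is in the spirit of
Alinhac's good unknown \cite{Al}. Apart from textbook facts, the only result we quote
is the elliptic estimate \eqref{elliptic} for the stationary two-phase Stokes
problem.

Section~\ref{sec:prelim} introduces coordinates and two classes of layer functions,
solves the linearized limit system and proves the spectral estimate.
Section~\ref{sec:approx} contains the approximate solutions and the shift formula.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The two correction
steps that produce the approximate solutions are carried out in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps$ is sufficiently small, and $a\lesssim b$ means $a\le Cb$ with $C$
independent of $\eps$ and $t$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.
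Our conventions are $(\nabla v)_{ij}=\p_jv_i$, $(\Div M)_i=\p_jM_{ij}$,
$(a_1,a_2)^\perp=(-a_2,a_1)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$.

\subsection{Coordinates}\label{sec:coord}

Let $X_0(\cdot,t)\colon\T\to\G_t$ be a smooth family of parametrizations, and let
$\G=\bigcup_t\G_t\times\{t\}$. Choose $\delta>0$ so that
$X(r,s,t)=X_0(s,t)+rn(s,t)$, $|r|\le4\delta$, defines smooth coordinates on a compact
subset of $\Omega$ for each $t$. Denote by $\G(\delta')\subset Q$ the set
$\{|r|<\delta'\}$, by $\G_t(\delta')$ its time slices, and by $S(x,t)$ the
coordinate $s$. Fix $d\in C^\infty(Q)$ with $d=r$ on $\G(3\delta)$ and
$\pm d\ge3\delta$ on the rest of $\Omega^\pm$. Put $n=\nabla d$,
$\p_n=n\cdot\nabla$ and $\nabla_\tau=\nabla-n\p_n$. On $\G(3\delta)$ we have
$|n|=1$, $\p_nn=0$, $n\cdot\nabla S=0$ and
\begin{equation}\label{Laplace}
\Delta=\p_n^2+\Delta d\,\p_n+|\nabla S|^2\p_s^2+\Delta S\,\p_s .
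\end{equation}

Functions of $(s,t)$ are regarded as functions on $\G(3\delta)$ that are constant
along normals. An example is the trace $g|_\G=g(X_0(s,t),t)$. Their norms are taken
over $\T$. For such a function $h$, we write $h_t$ for the derivative at fixed $s$,
and
\[
Jh=(h,h_s,h_{ss},h_t).
\]
Let $\zeta_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-\delta,\delta]$ and
supported in $(-2\delta,2\delta)$. Put $\zeta=\zeta_0(d)$. For a scalar $W$ and a
vector $q=q(s,t)$,
\begin{equation}\label{divform}
\zeta\,(\p_nW)\,q=\Div(\zeta W\,q\otimes n)-Wq\Div(\zeta n).
\end{equation}
We will use the standard inequalities
\begin{equation}\label{interp}
\|g|_\G\|_{L^2}^2+\|g\|_{L^4}^2\lesssim\|g\|\,\|g\|_{H^1},\qquad
\|h\|_{L^\infty}\lesssim\|h\|_{H^1},\qquad
\|h\|_{W^{1,4}}^2\lesssim\|h\|_{H^1}\|h\|_{H^2}.
\end{equation}

A function on $Q$ is \emph{piecewise smooth} if its restrictions to $\Omega^\pm$
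extend smoothly to $Q$. Let $v_0,p_0,\nu_0$ be equal to $v_0^\pm,p_0^\pm,\nu^\pm$ on
$\Omega^\pm$, and let $\delta_\G$ be arc length measure on $\G_t$. Since
$\p_td=-V_{\G_t}$ and $\Delta d=-H_{\G_t}$ on $\G$, the system \eqref{Limit} says
that $v_0$ is continuous, divergence free and zero on $\p\Omega$, and that
\begin{equation}\label{Limit2}
\p_tv_0+v_0\cdot\nabla v_0-\Div(2\nu_0Dv_0)+\nabla p_0=-\sigma\Delta d\;n\,\delta_\G,
\qquad(\p_td+v_0\cdot n-\Delta d)|_\G=0 .
\end{equation}

\subsection{The Stretched Variable and Remainder Terms}

The function $\sqrt{2f}$ is smooth on $[-1,1]$ with simple zeros at $\pm1$, and
$\theta_0'=\sqrt{2f(\theta_0)}$. Hence $\theta_0'$ is comparable to $1-|\theta_0|$,
and to $\exp(-\sqrt{f''(\pm1)}\,|\rho|)$ for $\pm\rho\ge0$. The quotient
\begin{equation}\label{kappa}
\kappa=\theta_0''/\theta_0'=(\sqrt{2f})'(\theta_0)
\quad\text{is bounded and satisfies}\quad\kappa'+\kappa^2=f''(\theta_0).
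\end{equation}

\begin{defn}
A smooth function $\hat b(\rho,z)$ of $\rho\in\R$ and of parameters $z$ in a compact
set is a \emph{decaying profile} if it and each of its derivatives are bounded by
$C(1+|\rho|)^m\theta_0'(\rho)$, where $C,m$ may depend on the derivative. A smooth
$\hat a$ is a \emph{transition profile} if $\p_\rho\hat a$ is decaying. An
$\eps$-dependent function on $Q$ is \emph{negligible} if it is $O(\eps^m)$ in
$C^m(Q)$ for every $m$.

The class $\cA$ consists of the functions $\hat a(d/\eps,x,t,\eps)+\text{negligible}$,
where $\hat a$ is a transition profile with parameters $(x,t,\eps)\in Q\times[0,1]$.
The class $\cB$ is defined in the same way with decaying profiles. Finally,
$\cR=\cA+\eps^{-1}\cB$. Vectors and matrices are treated componentwise.
\end{defn}

For example, $\theta_0$ and $\kappa$ are transition profiles. A \emph{stretched
variable} is a function
\begin{equation}\label{rho}
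\rho=d/\eps-\zeta\,\gamma(s,t,\eps),\qquad\gamma\in C^\infty(\T\times[0,T_0]\times[0,1]).
\end{equation}
Since $\kappa$ is bounded, a bounded translation changes $\theta_0'$ by a bounded
factor. So $\cA$ and $\cB$ are unchanged if $d/\eps$ is replaced by $\rho$. Elements
of $\cB$ are negligible outside any fixed neighborhood of $\G$, so we may compute with
them as if $\zeta=1$. We also fix a smooth $\eta$ with $\eta=0$ on $(-\infty,0]$ and
$\eta=1$ on $[1,\infty)$. Limits as $\eps\to0$ are meant in the sense of
distributions unless we say otherwise.

\begin{lem}\label{lem:rules}
\begin{enumerate}
\item[(a)] $\cA$ is an algebra of uniformly bounded functions, closed under
$a\mapsto F(a)$ for smooth $F$, and $\cB$ is an ideal in it. Derivatives in $(x,t)$
map $\cA$ to $\cR$ and $\cB$ to $\eps^{-1}\cB$, while $\zeta\p_s$ preserves both
classes. So does composition with a smooth map $x\mapsto x+\eps\,\phi(x,t,\eps)$ of
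$\overline\Omega$ into itself.
\item[(b)] $d\,\cB\subset\eps\cB$. Each $b\in\cB$ lies in
$\zeta\hat b_0(\rho,s,t)+\eps\cB$ for a decaying profile $\hat b_0$, and
$\eps^{-1}b\to(\int_\R\hat b_0\,d\rho)\delta_\G$. If $a\in\cA$ converges uniformly to
$a_0$, then $(a-\zeta a_0|_\G)\cB\subset\eps\cB$.
\item[(c)] Each $a\in\cA$ converges almost everywhere to a piecewise smooth function.
Each vector field $G\in\cR$ is bounded in $L^1(Q)$ and converges to $\Div F_1+F_2$
for some piecewise smooth $F_1,F_2$. If this limit is zero, then
$G\in\eps^{-1}\zeta\hat b_0(\rho,s,t)+\eps\cR$ with $\int_\R\hat b_0\,d\rho=0$.
\item[(d)] For $b\in\cB$, $q=q(s)$ and $w\in H^1(\Omega)$,
\[
\|bq\|_{L^p(\G_t(3\delta))}\lesssim\eps^{1/p}\|q\|_{L^p},\qquad
\|\zeta b\,(w-w|_\G)\|\lesssim\eps\|\nabla w\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows from the product and chain rules and $\p_sd=0$. A composition of the
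stated kind adds a smooth function to $d/\eps$.

(b) The first claim follows from $d=\eps(\rho+\zeta\gamma)$. If $b$ has the profile
$\hat b$ in the variable $\rho$, put $\hat b_0=\hat b(\rho,X_0(s,t),t,0)$. By Taylor's
formula, $\hat b-\zeta\hat b_0=d\,\hat b_1+\eps\hat b_2$ with decaying
$\hat b_1,\hat b_2$. The limit is found by substituting $r=\eps(\rho+\gamma)$. Moreover,
$\hat b_0$ is the pointwise limit of $b$ at $x=X(\eps(\rho+\gamma),s,t)$. For a product
with $a-\zeta a_0|_\G$ this limit vanishes.

(c) Let $a^\pm(x,t,\eps)$ be the limits of the profile of $a$ as $\rho\to\pm\infty$.
They are smooth, and
\[
a\in a^+\eta(d/\eps)+a^-\eta(-d/\eps)+\cB .
\]
Thus $a\to a^\pm|_{\eps=0}$ in $\Omega^\pm$. The limit of $G=a+\eps^{-1}b$ is the sum
of this function and the measure in (b). That measure has the stated form by
\eqref{divform} with $W=1_{\Omega^+}$. If the sum is zero, both parts vanish. Then
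$a^\pm|_{\eps=0}\,\eta(\pm d/\eps)\equiv0$, and so $a\in\eps\cA+\cB=\eps\cR$. Now
apply (b) to $b$.

(d) Integrate in $r$ first. For the second bound use
$|w-w|_\G|^2\le|r|\int_{-2\delta}^{2\delta}|\p_nw|^2\,dr$ and
$\int|r|\,b^2\,dr\lesssim\eps^2$.
\end{proof}

\begin{lem}\label{lem:ODE}
If $\hat b$ is decaying and $\int_\R\hat b\,\theta_0'\,d\rho=0$, there are decaying
$\hat b_1,\hat b_2$ with $(\p_\rho+\kappa)\hat b_1=\hat b$ and
$\p_\rho^2\hat b_2-f''(\theta_0)\hat b_2=\hat b$.
\end{lem}

\begin{proof}
Put
\[
\hat b_1=\frac1{\theta_0'}\int_{-\infty}^\rho\hat b\,\theta_0'
=-\frac1{\theta_0'}\int_\rho^\infty\hat b\,\theta_0',\qquad
\hat b_2=\theta_0'\int_0^\rho\frac{\hat b_1}{\theta_0'} .
\]
Then $(\p_\rho+\kappa)\hat b_1=\hat b$ and $(\p_\rho-\kappa)\hat b_2=\hat b_1$. By
\eqref{kappa}, $(\p_\rho+\kappa)(\p_\rho-\kappa)=\p_\rho^2-f''(\theta_0)$. The formulas
give the decay of $\hat b_1,\hat b_2$ and of their parameter derivatives. The two
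first-order equations give the decay of the $\rho$-derivatives.
\end{proof}

\subsection{The Linearized Limit System}

We use the classical regularity theory for the stationary Stokes transmission problem
in the following form. Let $V\in H^1_{0,\sigma}$ solve
$-\Div(2\nu_0DV)+\nabla P=\Div F_1+F_2$ in $\Omega$, for some $P$ and fixed $t$. Then,
for $\beta\ge0$ and uniformly in $t$,
\begin{equation}\label{elliptic}
\|V\|_{H^{\beta+1}(\Omega\setminus\G_t)}\lesssim
\|F_1\|_{H^\beta(\Omega\setminus\G_t)}+\|F_2\|_{H^{\max(\beta-1,0)}(\Omega\setminus\G_t)} .
\end{equation}
For integer $\beta$ see \cite{ADN,Ni}. (The stream function solves a coercive
fourth-order problem. Difference quotients in $s$ give its tangential derivatives, and
the equation gives the normal derivatives on each side of $\G_t$.) The other cases
follow by interpolation.

\begin{thm}\label{thm:linear}
Let $\bK_1^0,\bK_2^0$ be piecewise smooth coefficients that vanish outside
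$\G(2\delta)$. Let $\Lambda h=-a_2h_{ss}+a_1h_s+a_0h$ with smooth $a_j(s,t)$ and
$a_2>0$. For all piecewise smooth $F_1,F_2$ and smooth $g(s,t)$, the system
\begin{align}
\p_tV+v_0\cdot\nabla V+V\cdot\nabla v_0-\Div(2\nu_0DV)+\nabla P
+\Div(\bK_1^0Jh)+\bK_2^0Jh&=\Div F_1+F_2,\label{lin1}\\
h_t+\Lambda h+(V\cdot n)|_\G&=g\label{lin2}
\end{align}
has a distributional solution on $[0,T_0]$ such that $h$ is smooth, $V$ and $P$ are
piecewise smooth, and $V(t)\in H^1_{0,\sigma}$. No initial values are prescribed.
\end{thm}

\begin{proof}
\emph{Step 1: Fixing the interface.} Extend $X_0$ smoothly to an interval
$I=[-t_*,T_0]$ with small $t_*>0$. The flow of a cutoff of $\p_tX$ gives diffeomorphisms
$Y_t$ of $\overline\Omega$ with $Y_t(X(r,s,0))=X(r,s,t)$ for $|r|\le3\delta$, equal to
the identity near $\p\Omega$. In the coordinates $y=Y_t^{-1}(x)$, extend all
coefficients and data piecewise smoothly to $I$. We keep $a_2>0$ and let the data vanish
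near $-t_*$. The Piola transform $V\mapsto\tilde V=\adj(\nabla Y_t)\,V\circ Y_t$ is an
automorphism of $H^1_{0,\sigma}$.

Use \eqref{lin2} to eliminate $h_t$ from $Jh$. Test \eqref{lin1} with a field in
$H^1_{0,\sigma}$, and test \eqref{lin2} with $K(k-k_{ss})$, where $k\in H^2(\T)$ and
$K>0$ is a constant. For $W=(\tilde V,h)$ we get an equation
\begin{equation}\label{abstract}
\mathfrak m(t;W',\cdot)+\mathfrak a(t;W,\cdot)=\ell(t)
\quad\text{on }\mathbb V=H^1_{0,\sigma}\times H^2(\T).
\end{equation}
Here $\mathfrak m$ is the scalar product on $L^2\times H^1(\T)$ with
$\mathfrak m(t;W,W)=\|V\|^2+K\|h\|_{H^1}^2$, and $\mathfrak a$ is bounded on
$\mathbb V$. The forms and $\ell$ are smooth in $t$, because $Y_t$ preserves the
coordinates $(r,s)$. By Korn's inequality, for some $c_0>0$,
\begin{align*}
\mathfrak a(t;W,W)\ge{}&c_0\|V\|_{H^1}^2
-C\big(\|V\|+\|h\|_{H^2}+\|V|_\G\|_{L^2}\big)\|V\|_{H^1}\\
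&+K\big(c_0\|h\|_{H^2}^2-C\|h\|_{H^1}^2-C\|V|_\G\|_{L^2}^2\big).
\end{align*}
Choose $K$ large and use \eqref{interp}. This gives
$\mathfrak a(t;W,W)\ge c_1\|W\|_{\mathbb V}^2-C\,\mathfrak m(t;W,W)$ with $c_1>0$.

\emph{Step 2: Regularity in time.} The Galerkin approximations of \eqref{abstract} with
zero initial value are smooth in $t$ and vanish near $-t_*$. Differentiate their equation
$j$ times and test with $W^{(j)}$:
\[
\frac{d}{dt}\mathfrak m(t;W^{(j)},W^{(j)})+c_1\|W^{(j)}\|_{\mathbb V}^2
\le C_j\Big(1+\mathfrak m(t;W^{(j)},W^{(j)})+\sum_{i<j}\|W^{(i)}\|_{\mathbb V}^2\Big).
\]
By Gronwall's lemma and induction, each $W^{(j)}$ is bounded in $L^2(I;\mathbb V)$. A weak
limit is a solution $W\in C^\infty(I;\mathbb V)$.

\emph{Step 3: Regularity in space.} Write
$\mathcal H^\beta=C^\infty(I;H^\beta(\Omega\setminus\G_0))$, and suppose that
$\tilde V\in\mathcal H^{\beta+1}$. This holds for $\beta=0$. Then
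$V|_\G\in C^\infty(I;H^{\beta+1/2})$. Solving \eqref{lin2} for $h_{ss}$ repeatedly, we
get $h\in C^\infty(I;H^{\beta+5/2})$. So, in the coordinates $y$, the terms $\bK_j^0Jh$
lie in $\mathcal H^{\beta+1/2}$, and the first three terms of \eqref{lin1} lie in
$\mathcal H^\beta$.

Apply \eqref{elliptic} with index $\beta+\frac12$ to \eqref{lin1}, and then successively
to its time derivatives at fixed $y$. At each stage, derivatives that fall on coefficients
produce only terms that were estimated before. Hence $\tilde V\in\mathcal H^{\beta+3/2}$.
By iteration, $h$ is smooth and $V$ is piecewise smooth. Finally, \eqref{lin1} expresses
$\nabla P|_{\Omega^\pm}$ and $[\![P]\!]$ through smooth functions. So $P$, normalized to
vanish at a fixed point of $\p\Omega$, is piecewise smooth.
\end{proof}

\subsection{Spectral Estimate}

Let $\rho$ be as in \eqref{rho} and $c\in\theta_0(\rho)+\eps^2\cB$. By
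Lemma~\ref{lem:rules},
\begin{equation}\label{gradc}
\nabla c\in\eps^{-1}\theta_0'(\rho)n+\cB,\qquad
\p_nc\in\eps^{-1}\theta_0'(\rho)+\eps\cB,\qquad
\eps\nabla^2c\in\eps^{-1}\theta_0''(\rho)\,n\otimes n+\cB .
\end{equation}
With $\chi=\zeta_0(2d)$ we define
\[
\mathbf m=\chi\Big(\frac{\kappa(\rho)}\eps-\frac{\Delta d}2\Big)n,\qquad
\nabla_\eps u=\nabla u-u\,\mathbf m,\qquad
\|u\|_\eps=\|\nabla_\eps u\|+\|u\|.
\]
The field $\mathbf m$ is normal, is $O(\eps^{-1})$ and vanishes outside $\G(\delta)$.
Therefore
\begin{equation}\label{controls}
\|\nabla u\|_{L^2(\Omega\setminus\G_t(\delta))}+\|\nabla_\tau u\|_{L^2(\G_t(2\delta))}
+\eps\|\nabla u\|\lesssim\|u\|_\eps .
\end{equation}

\begin{thm}\label{thm:spectral}
For $u\in H^1(\Omega)$ and $w\in H^1_{0,\sigma}$,
\begin{gather}
\int_\Omega\big(|\nabla u|^2+\eps^{-2}f''(c)u^2\big)\,dx
\ge\|\nabla_\eps u\|^2-C\|u\|^2,\label{spectral}\\
\Big|\eps\int_\Omega(\nabla u\otimes\nabla c+\nabla c\otimes\nabla u):\nabla w\,dx\Big|
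\lesssim\|u\|_\eps\|\nabla w\|.\label{capillary}
\end{gather}
If $\hat b(\rho)$ is decaying with $\int_\R\hat b\,\theta_0'\,d\rho=0$, and
$q\in L^2(\T)$, then
\begin{equation}\label{orth}
\Big|\int_\Omega\zeta\,\hat b(\rho)\,q\,u\,dx\Big|\lesssim\eps^{3/2}\|q\|_{L^2}\|u\|_\eps .
\end{equation}
\end{thm}

\begin{proof}
Integration by parts gives
$\|\nabla_\eps u\|^2=\int_\Omega|\nabla u|^2+(\Div\mathbf m+|\mathbf m|^2)u^2\,dx$. On
the support of $\chi$ we have $\p_n\rho=\eps^{-1}$, so
\[
\Div\mathbf m+|\mathbf m|^2=\eps^{-2}(\chi\kappa'+\chi^2\kappa^2)
+\eps^{-1}\kappa\big(\p_n\chi+\chi(1-\chi)\Delta d\big)+O(1).
\]
On the other hand, $\eps^{-2}f''(c)=\eps^{-2}(\kappa'+\kappa^2)+O(1)$, and
$(1-\chi)\kappa'(\rho)$ is negligible. Since $1-\zeta_0$ is nonnegative with bounded
second derivative, $|\p_n\chi|\lesssim\sqrt{1-\chi}$. With
$y=\eps^{-1}|\kappa|\sqrt{1-\chi^2}$ we conclude that
\[
\eps^{-2}f''(c)-\Div\mathbf m-|\mathbf m|^2\ge y^2-Cy-C\ge-C' .
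\]
This proves \eqref{spectral}.

For \eqref{capillary} we may assume by density that $w$ is smooth and compactly
supported. As $\Div w=0$, we have
$\int\p_iu\,\p_jc\,\p_jw_i=-\int u\,\p_i\p_jc\,\p_jw_i$. So the integral in
\eqref{capillary} is that of a Wronskian:
\[
\eps\int_\Omega\big(\nabla c\otimes\nabla u-u\,\nabla^2c\big):\nabla w\,dx .
\]
By \eqref{gradc} and $\theta_0''=\kappa\theta_0'$, we have
$\eps\nabla^2c=\eps\nabla c\otimes\mathbf m+O(1)$. Thus
\[
\eps\big(\nabla c\otimes\nabla u-u\,\nabla^2c\big)=\eps\nabla c\otimes\nabla_\eps u+O(|u|),
\]
and \eqref{capillary} follows because $\eps\nabla c$ is bounded.

For \eqref{orth} write $\hat b=(\p_\rho+\kappa)\hat b_1$ by Lemma~\ref{lem:ODE}. Then
$\hat b(\rho)=\eps\p_n[\hat b_1(\rho)]+\kappa\hat b_1(\rho)$ up to a negligible term.
Integrate by parts, using $\p_nq=0$:
\[
\int_\Omega\zeta\hat b\,qu\,dx
=-\eps\int_\Omega\zeta\hat b_1q\;n\cdot\nabla_\eps u\,dx+\eps\int_{\G_t(2\delta)}b\,qu\,dx
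\qquad\text{with }b\in\cB .
\]
Now apply Lemma~\ref{lem:rules}(d).
\end{proof}

\section{Construction of the Approximate Solutions}\label{sec:approx}

For $U=(c,v,p)$ put $\mu=-\eps\Delta c+\eps^{-1}f'(c)$ and define the residuals
\[
\cF(U)=\p_tc+v\cdot\nabla c+\eps^{-1}\mu,\qquad
\cG(U)=\p_tv+v\cdot\nabla v-\Div(2\nu(c)Dv)+\nabla p-\mu\nabla c .
\]
We have
\begin{equation}\label{twoforms}
-\mu\nabla c=\eps\Div(\nabla c\otimes\nabla c)
-\nabla\big(\tfrac\eps2|\nabla c|^2+\tfrac1\eps f(c)\big).
\end{equation}
So, after a change of pressure, \eqref{NS}--\eqref{AC} read $\cF=0$, $\cG=0$,
$\Div v=0$.

\begin{defn}
A \emph{smoothing} of a continuous, piecewise smooth field $V$ is a family $v$ with
\[
\Div v=0,\qquad v|_{\p\Omega}=0,\qquad v,\nabla v,\p_tv\in\cA,\qquad
v=V+O(\eps)\text{ uniformly}.
\]
The triple $U=(c,v,p)$ is \emph{admissible} if $c\in\theta_0(\rho)+\eps^2\cB$ for some
stretched variable $\rho$, if $v$ is a smoothing of $v_0$, and if $p\in\cA$. An
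admissible triple has \emph{order} $k\in\mathbb N_0$ if
$\cF(U)\in\eps^{k-1}\cB$ and $\cG(U)\in\eps^k\cR$.
\end{defn}

For a smoothing, $\nabla v$ and $\p_tv$ converge boundedly and almost everywhere by
Lemma~\ref{lem:rules}(c). Their limits must be $\nabla V$ and $\p_tV$.

\begin{thm}\label{thm:approx}
For each $k$ there is an admissible triple $\bar U=(\bar c,\bar v,\bar p)$ of order $k$
such that $|\bar c|\le1$ everywhere and $\bar c=\pm1$ where $\pm d\ge\sqrt\eps$.
\end{thm}

The proof is in the appendix. It uses the following computation, which is also the
basis of Section~\ref{sec:proof}. Given $h=h(s,t)$, put
\[
\xi=\zeta h\,n,\qquad Z=\xi\cdot\nabla,\qquad M_\xi=(\Div\xi)I-\nabla\xi .
\]
The \emph{infinitesimal shift} of $U$ is $\dot U=(\dot c,\dot v,\dot p)$, where
\begin{equation}\label{dotU}
\dot c=Zc,\qquad\dot v=Zv+M_\xi v=\Div(v\otimes\xi-\xi\otimes v),\qquad\dot p=Zp .
\end{equation}
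The last expression for $\dot v$ shows that $\Div\dot v=0$. We write $\cF'$ and $\cG'$
for the linearizations of $\cF$ and $\cG$.

\begin{lem}\label{lem:shift}
Let $U$ be admissible and $h$ smooth. Then
\[
\cF'(U)\dot U=Z\cF(U)+\cK_F(U),\qquad
\cG'(U)\dot U=Z\cG(U)+\nabla\xi^T\cG(U)+\cK_G(U),
\]
where
\begin{align}
\cK_F(U)&=\eps^{-1}\zeta\theta_0'(\rho)\,(h_t+\Lambda h)
+\eps^{-1}\zeta\theta_0''(\rho)\,a\,h_s+\bK_0Jh,\label{KF}\\
\cK_G(U)&=\Div(\bK_1Jh)+\bK_2Jh .\label{KG}
\end{align}
The function $a(s,t,\eps)$ is smooth, the coefficients $\bK_0\in\cB$ and
$\bK_1,\bK_2\in\cA$ vanish outside $\G(2\delta)$, and none of them depends on $h$. The
operator $\Lambda$ and the limits $\bK_1^0,\bK_2^0$ of $\bK_1,\bK_2$ are as in
Theorem~\ref{thm:linear}. They are the same for all admissible $U$.
\end{lem}

\begin{proof}
Note that $\xi,\nabla\xi,\nabla^2\xi$ and $\p_t\xi$ are linear in $Jh$ with smooth
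coefficients. We write $\cB\,Jh$ and $\cA\,Jh$ for linear expressions in $Jh$ with
coefficients in $\cB$ and $\cA$.

\emph{The Laplacian.} Near $\G$ we have $Z=h\p_n$, and hence
\[
[\Delta,Z]c=\Delta h\,\p_nc+2|\nabla S|^2h_s\,\p_s\p_nc+h\,[\Delta,\p_n]c .
\]
By \eqref{Laplace}, $[\Delta,\p_n]c$ equals $-(\p_n\Delta d)\p_nc$ plus smooth multiples
of $\p_sc$ and $\p_s^2c$, which lie in $\cB$. Insert \eqref{gradc}, and freeze the smooth
coefficients on $\G$ by Lemma~\ref{lem:rules}(b). The result is
\begin{equation}\label{comm}
[\Delta,Z]c=\eps^{-1}\zeta\theta_0'(\rho)\,\Lambda_0h
-\eps^{-1}\zeta\theta_0''(\rho)\,a\,h_s+\cB\,Jh,
\end{equation}
where $\Lambda_0h=|\nabla S|^2h_{ss}+\Delta S\,h_s-(\p_n\Delta d)h$ and
$a=2|\nabla S|^2\gamma_s$, with the coefficients evaluated on $\G$.

\emph{The Allen--Cahn residual.} The term $f'(c)$ commutes with the shift, and
$M_\xi v+\nabla\xi\,v=(\Div\xi)v$. Therefore
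\[
\cK_F(U)=\p_t\xi\cdot\nabla c+(\Div\xi)\,v\cdot\nabla c-[\Delta,Z]c .
\]
Near $\G$ we have $\p_t\xi\cdot n=h_t+\p_tS\,h_s$ and $\Div\xi=h\Delta d$. Now
\eqref{gradc}, \eqref{comm} and Lemma~\ref{lem:rules}(b) give \eqref{KF} with
\[
\Lambda h=-\Lambda_0h+\p_tS|_\G\,h_s+(\Delta d\;v_0\cdot n)|_\G\,h .
\]

\emph{The momentum residual.} For each term of $\cG$ we take its linearization in the
direction $\dot U$ and subtract its image under $Z+\nabla\xi^T$.
\begin{itemize}
\item The pressure contributes nothing, since $\nabla(Zp)=(Z+\nabla\xi^T)\nabla p$.
\item By \eqref{dotU}, the term $\p_tv$ contributes
$\Div(v\otimes\p_t\xi-\p_t\xi\otimes v)+(M_\xi-\nabla\xi^T)\p_tv$.
\item We have $\nabla\dot v=Z\nabla v+\nabla v\nabla\xi+\nabla(M_\xi v)=Z\nabla v+\cA\,Jh$.
So $v\cdot\nabla v$ contributes $\cA\,Jh$.
\item For the same reason, the linearization of $T=2\nu(c)Dv\in\cA$ is $ZT+\cA\,Jh$. The
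expression $\Div(ZT)-(Z+\nabla\xi^T)\Div T$ is a sum of terms
$\p\xi\,\p T=\p(\p\xi\,T)-\p^2\xi\,T$. So the viscous term contributes
$\Div(\cA\,Jh)+\cA\,Jh$.
\end{itemize}
The coefficients found so far are polynomials in $v,\nabla v,\p_tv,\nu(c)$, with smooth
coefficients that depend only on $\G$. Their limits are therefore independent of $U$.

Finally, the linearization of $\mu$ is $Z\mu-\eps[\Delta,Z]c$. So $-\mu\nabla c$
contributes $\eps([\Delta,Z]c)\nabla c$. Put
$\Theta(\rho)=\int_{-\infty}^\rho(\theta_0')^2$. By \eqref{gradc} and \eqref{comm} this
contribution equals
\[
\zeta\,\p_n\big[\Theta(\rho)\big]\,(\Lambda_0h)\,n
-\tfrac12\zeta\,\p_n\big[\theta_0'(\rho)^2\big]\,a\,h_s\,n+\cB\,Jh .
\]
By \eqref{divform} it has the form \eqref{KG}. Almost everywhere,
$\Theta(\rho)\to\sigma1_{\Omega^+}$ and elements of $\cB$ tend to zero. So these limits
do not depend on $U$ either.
\end{proof}

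\section{Proof of Main Result}\label{sec:proof}

\subsection{Preparations and the Error in the Velocity}

Take $\bar U$ from Theorem~\ref{thm:approx} with $k\ge N+3$. Then $\cF(\bar U)$,
$\cG(\bar U)$ and their gradients are $O(\eps^{N+1})$ uniformly. Define
$(c_{A,0},v_{A,0})=(\bar c,\bar v)|_{t=0}$ for small $\eps$; for the other $\eps$ the
choice is irrelevant. Let $(v_\eps,c_\eps)$ be as in Theorem~\ref{thm:main}. By the
maximum principle, $|c_\eps|\le1$.

Let $(\dot c,\dot v)$ be the infinitesimal shift of $(\bar c,\bar v)$ by a function $h$,
and split the errors as
\[
\tilde u:=c_\eps-\bar c=\dot c+u,\qquad\tilde w:=v_\eps-\bar v=\dot v+w .
\]
We determine $h$ by
\begin{equation}\label{h}
h_t+\Lambda h=-(w\cdot n)|_\G,\qquad h|_{t=0}=0 .
\end{equation}
The trace $\dot v|_\G$ is linear in $(h,h_s)$ with smooth coefficients. So \eqref{h} is a
linear parabolic equation on $\T$ with the given source
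$-(\tilde w\cdot n)|_\G\in L^2(0,T_0;L^2)$. It has a unique solution
$h\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$.

By density, Lemma~\ref{lem:shift} holds for this $h$. By \eqref{dotU}, $u$ and $w$ lie in
the same spaces as $c_\eps$ and $v_\eps$, and both vanish on $\p\Omega$. This justifies
the energy identities below. Define $\sE,\sD_1,\sD\ge0$ and $\sR$ by
\begin{align*}
\sE^2&=\|u\|^2+\eps^4\|\nabla u\|^2+\|h\|_{H^1}^2+\|w\|^2,&
\sD_1^2&=\|\nabla_\eps u\|^2+\eps^4\|\Delta u\|^2+\|h\|_{H^2}^2,\\
\sD^2&=\sD_1^2+\|\nabla w\|^2+\sE^2,&
\sR&=\sE\sD+\eps^2\sD^2+\eps^{2N+2}.
\end{align*}
The function $\sE$ is continuous in $t$, and $\sE(0)\le C_0\eps^{N+1/2}<\eps^3$ by
\eqref{initial}. Let $[0,T_\eps]$ be the largest subinterval of $[0,T_0]$ starting at $0$
on which
\begin{equation}\label{boot}
\sE\le\eps^3 .
\end{equation}
All estimates that follow hold on $[0,T_\eps]$, with constants independent of $T_\eps$.

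We have $\dot c=h\,\p_n\bar c$ with $\p_n\bar c\in\eps^{-1}\cB$. On $\G(2\delta)$ we also
have $|\dot v|\lesssim|h|+|h_s|$ and $|\nabla\dot v|\lesssim\eps^{-1}|h|+|Jh|$, and
$\dot v=0$ elsewhere. Together with Lemma~\ref{lem:rules}(d), \eqref{interp}, \eqref{h} and
$\|u\|_{H^2}\lesssim\|\Delta u\|$, this gives
\begin{gather}
\|h\|_{L^\infty}\lesssim\sE\le\eps^3,\qquad\|\dot c\|_{L^\infty}\lesssim\eps^2,\qquad
\|\dot c\|+\|\tilde u\|\lesssim\eps^{-1/2}\sE,\label{b1}\\
\|w|_\G\|_{L^2}^2+\|\tilde w\|_{L^4}^2\lesssim\sE\sD,\qquad
\|Jh\|_{L^2}^2\lesssim\sD_1^2+\sE\sD,\label{b2}\\
\|\nabla u\|_{L^4}^2+\|\nabla\dot c\|_{L^4}^2
\lesssim\|\nabla u\|\,\|\Delta u\|+\eps^{-7/2}\|h\|_{W^{1,4}}^2
\lesssim\eps^{-4}\sE\sD_1\le\eps^{-1}\sD_1 .\label{b3}
\end{gather}
In particular $|u|\le3$.

\begin{lem}\label{lem:w}
With $\nu_*=\min_{[-1,1]}\nu$,
\[
\frac d{dt}\|w\|^2+\nu_*\|\nabla w\|^2\le C_1\sD_1^2+C\sR .
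\]
\end{lem}

\begin{proof}
Expand \eqref{NS} about $\bar U$, using \eqref{twoforms}. Modulo gradients,
\begin{multline*}
\p_tw+\bar v\cdot\nabla w+w\cdot\nabla\bar v-\Div(2\nu(c_\eps)Dw)
+\eps\Div(\nabla u\otimes\nabla\bar c+\nabla\bar c\otimes\nabla u)\\
=-\cG(\bar U)-\cG'(\bar U)\dot U-\Div M,
\end{multline*}
where
\[
M=\tilde w\otimes\tilde w+\eps\nabla\tilde u\otimes\nabla\tilde u
-2\big(\nu(c_\eps)-\nu(\bar c)\big)D\dot v
-2\big(\nu(c_\eps)-\nu(\bar c)-\nu'(\bar c)\dot c\big)D\bar v .
\]
By \eqref{b2} and \eqref{b3}, the first two terms of $M$ are bounded in $L^2$ by
$C(\sE\sD+\sD_1)$. Since $|\nu(c_\eps)-\nu(\bar c)|\lesssim\min(1,|\tilde u|)$, the third is
pointwise $O(\eps^{-1}|h||\tilde u|+|Jh|)$. Since $\nabla\bar v$ is bounded, the fourth is
$O(|u|+\dot c^2)$. So \eqref{b1} yields
\[
\|M\|\lesssim\eps^3\sD+\sD_1+\sE+\|Jh\|_{L^2}.
\]
By Lemma~\ref{lem:shift}, the norm of $\cG(\bar U)+\cG'(\bar U)\dot U$ in $H^{-1}(\Omega)$ is
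at most $C(\|Jh\|_{L^2}+\eps^{N+1})$. Test the equation with $w$, and use
$2\|Dw\|^2=\|\nabla w\|^2$ and \eqref{capillary}:
\[
\frac12\frac d{dt}\|w\|^2+\nu_*\|\nabla w\|^2\le C\|w\|^2
+C\big(\|u\|_\eps+\|M\|+\|Jh\|_{L^2}+\eps^{N+1}\big)\|\nabla w\|.
\]
The claim follows from Young's inequality, \eqref{b2} and $\sE\le\sD$.
\end{proof}

\subsection{The Error in the Order Parameter}

\begin{lem}\label{lem:u}
For some $c_2>0$,
\[
\frac d{dt}\big(\|u\|^2+\eps^4\|\nabla u\|^2+\|h\|_{H^1}^2\big)+c_2\sD_1^2\le C\sR .
\]
\end{lem}

\begin{proof}
\emph{Step 1: The equation for $u$.} Put
$\mathcal N=f'(c_\eps)-f'(\bar c)-f''(\bar c)\tilde u$. Expanding \eqref{AC} about $\bar U$
and using Lemma~\ref{lem:shift}, we find
\begin{equation}\label{u}
\p_tu+v_\eps\cdot\nabla u-\Delta u+\eps^{-2}f''(\bar c)u=-g,
\end{equation}
where
\[
g=\cK_F(\bar U)+w\cdot\nabla\bar c+\eps^{-2}\mathcal N+\tilde w\cdot\nabla\dot c
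+(1+Z)\cF(\bar U).
\]
By \eqref{KF}, \eqref{gradc} and the choice \eqref{h},
\[
\cK_F(\bar U)+w\cdot\nabla\bar c=\eps^{-1}\zeta\theta_0''(\rho)\,a\,h_s
+\eps^{-1}\zeta\theta_0'(\rho)\,(w-w|_\G)\cdot n+\bK_0Jh+O(|w|).
\]
By Taylor's formula, $|u|\le3$ and \eqref{gradc},
\[
\eps^{-2}\mathcal N=\tfrac12\eps^{-4}\zeta f'''(\theta_0(\rho))\,\theta_0'(\rho)^2h^2
+\eps^{-2}O\big(h^2+|\dot c|^3+|\dot c||u|+u^2\big).
\]
Let $g_1$ be the sum of the first terms on the right of these two formulas, and let
$g_2=g-g_1$.

Both profiles in $g_1$ are orthogonal to $\theta_0'$. Indeed, $\int\theta_0''\theta_0'=0$, and
\[
\int_\R f'''(\theta_0)(\theta_0')^3=-2\int_\R f''(\theta_0)\theta_0'\theta_0''
=-2\int_\R\theta_0'''\theta_0''=0 .
\]
Also $\eps^{-1}\|ah_s\|_{L^2}+\eps^{-4}\|h^2\|_{L^2}\lesssim\eps^{-1}\sE$ by \eqref{b1}. So
\eqref{orth} and Lemma~\ref{lem:rules}(d) give
\begin{equation}\label{g1}
\Big|\int_\Omega g_1u\,dx\Big|\lesssim\eps^{1/2}\sE\sD,\qquad\|g_1\|\lesssim\eps^{-1/2}\sE .
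\end{equation}
The terms of $g_2$ are estimated by Lemma~\ref{lem:rules}(d), \eqref{controls} and
\eqref{boot}--\eqref{b3}:
\begin{gather*}
\|\eps^{-1}\zeta\theta_0'(\rho)(w-w|_\G)\|+\|\bK_0Jh\|+\|w\|\lesssim\sD,\qquad
\eps^{-2}\big(\|h^2\|_{L^2}+\|\dot c^3\|+\|\dot c\,u\|\big)\lesssim\sE,\\
\eps^{-2}\|u^2\|\lesssim\eps^{-2}\|u\|\,\|u\|_{H^1}\lesssim\eps^{-3}\sE\sD\le\sD,\qquad
\|\tilde w\cdot\nabla\dot c\|\lesssim\eps^{-2}\sE\sD\le\eps\sD .
\end{gather*}
Hence
\begin{equation}\label{g2}
\|g_2\|\lesssim\sD+\eps^{N+1}.
\end{equation}

\emph{Step 2: Three energy estimates.} Test \eqref{u} with $u$. The transport term drops
out, and \eqref{spectral}, \eqref{g1}, \eqref{g2} give
\[
\frac d{dt}\|u\|^2+2\|\nabla_\eps u\|^2\le C\sR .
\]
Next, test \eqref{u} with $-\eps^4\Delta u$. We have
$\|v_\eps\cdot\nabla u\|\lesssim\|\nabla u\|+\|\tilde w\|_{L^4}\|\nabla u\|_{L^4}
\lesssim\eps^{-1}\sD$, and so
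\[
\frac d{dt}\eps^4\|\nabla u\|^2+\eps^4\|\Delta u\|^2
\le\eps^4\big\|v_\eps\cdot\nabla u+\eps^{-2}f''(\bar c)u+g\big\|^2
\lesssim\eps^2\sD^2+\sE^2+\eps^{2N+2}\le\sR .
\]
Finally, test \eqref{h} with $h-h_{ss}$. For some $c_3>0$, by \eqref{b2},
\[
\frac d{dt}\|h\|_{H^1}^2+c_3\|h\|_{H^2}^2\le C\big(\|h\|_{H^1}^2+\|w|_\G\|_{L^2}^2\big)\le C\sR .
\]
The sum of these three inequalities is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $K=(C_1+1)/c_2$ and
\[
\mathcal E=\|w\|^2+K\big(\|u\|^2+\eps^4\|\nabla u\|^2+\|h\|_{H^1}^2\big),
\]
which is comparable to $\sE^2$. Lemmas~\ref{lem:w} and~\ref{lem:u} give
\[
\mathcal E'+\sD_1^2+\nu_*\|\nabla w\|^2\le C\big(\sE\sD+\eps^2\sD^2+\eps^{2N+2}\big).
\]
For small $\eps$, Young's inequality turns this into
$\mathcal E'+c_4\sD^2\le C\mathcal E+C\eps^{2N+2}$ with $c_4>0$. By Gronwall's lemma,
\begin{equation}\label{final}
\sup_{0\le t\le T_\eps}\sE^2+\int_0^{T_\eps}\sD^2\,dt\le C\eps^{2N+1}.
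\end{equation}
Since $2N+1>6$, the inequality \eqref{boot} is strict on $[0,T_\eps]$ for small $\eps$. By
continuity, $T_\eps=T_0$.

Now set
\[
c_A=\bar c+Z\bar c,\qquad v_A=\bar v+Z\bar v .
\]
These have the initial values $c_{A,0},v_{A,0}$ because $h|_{t=0}=0$. Since $c_\eps-c_A=u$,
the estimates \eqref{est1}--\eqref{est3} follow from \eqref{final}, \eqref{controls} and
$\|u\|_{H^2}\lesssim\|\Delta u\|$. Next, $v_\eps-v_A=w+M_\xi\bar v$. As $\bar v$ is uniformly
Lipschitz,
\[
\|M_\xi\bar v\|\lesssim\|h\|_{H^1}\le\sE,\qquad
\|M_\xi\bar v\|_{H^1}\lesssim\|h\|_{H^2}\le\sD .
\]
So \eqref{final} also gives \eqref{est4}. Finally, $c_A=\pm1$ where $\pm d>\sqrt\eps$, and
$|v_A-v_0|\le|\bar v-v_0|+C\|h\|_{L^\infty}\lesssim\eps$. \qed

\appendix
\section{Matched Asymptotics}

We prove Theorem~\ref{thm:approx}. Call a triple $U$ of order $k$ \emph{balanced} if
\begin{equation}\label{balanced}
\eps^{-k}\theta_0'(\rho)\,\cF(U)\to0\qquad\text{and}\qquad\eps^{-k}\cG(U)\to0
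\end{equation}
as distributions. An outer correction makes a triple balanced. An inner correction then
raises its order by one.

\subsection{The Outer Correction}

For a piecewise smooth $P$, with smooth extensions $P^\pm$ of its two pieces, put
\[
P^\sharp=P^-+(P^+-P^-)\,\eta(d/\eps)\in\cA .
\]
Then $P^\sharp\to P$ almost everywhere.

\begin{lem}\label{lem:smoothing}
Every continuous, piecewise smooth, divergence free field $V$ with $V|_{\p\Omega}=0$ has a
smoothing.
\end{lem}

\begin{proof}
Extend $V$ by zero to $\R^2$ and write $V=\nabla^\perp\psi$, with $\psi=0$ near infinity.
Then $\psi$ is piecewise smooth on $Q$, and $\psi,\nabla\psi$ do not jump across $\G$. Hence
$\psi^+-\psi^-=d^2\phi$ with a smooth $\phi$, and $\psi^\sharp=\psi^-+\phi\,d^2\eta(d/\eps)$.
Since $d\,\cB\subset\eps\cB$, the derivatives of $\psi^\sharp$ up to second order lie in $\cA$.
The difference $\psi^\sharp-\psi$ is supported in $\{0\le d\le\eps\}$ and has gradient
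$O(\eps)$. So $\nabla^\perp\psi^\sharp$ is a smoothing of $V$.
\end{proof}

\begin{lem}\label{lem:outer}
If there is a triple of order $k\ge1$, then there is a balanced triple of order $k$.
\end{lem}

\begin{proof}
Let $U=(c,v,p)$ have order $k$. By Lemma~\ref{lem:rules}(b) and (c),
\[
\eps^{-k}\theta_0'(\rho)\cF(U)\to-\sigma g\,\delta_\G,\qquad
\eps^{-k}\cG(U)\to-\Div F_1-F_2,
\]
with $g$ smooth and $F_1,F_2$ piecewise smooth. Let $(V,P,h)$ solve
\eqref{lin1}--\eqref{lin2} with these data and with $\Lambda,\bK_1^0,\bK_2^0$ from
Lemma~\ref{lem:shift}.

\emph{Step 1: Velocity and pressure.} Let $v'$ be a smoothing of $V$. The triple
$W=(c,v+\eps^kv',p+\eps^kP^\sharp)$ is admissible, and
\begin{align*}
\cF(W)&=\cF(U)+\eps^kv'\cdot\nabla c,\\
\cG(W)&=\cG(U)+\eps^k\big(\p_tv'+v\cdot\nabla v'+v'\cdot\nabla(v+\eps^kv')
-\Div(2\nu(c)Dv')+\nabla P^\sharp\big).
\end{align*}
Thus $W$ has order $k$. By \eqref{lin1}--\eqref{lin2},
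\begin{equation}\label{Wlimits}
\eps^{-k}\theta_0'(\rho)\cF(W)\to-\sigma(h_t+\Lambda h)\,\delta_\G,\qquad
\eps^{-k}\cG(W)\to-\Div(\bK_1^0Jh)-\bK_2^0Jh .
\end{equation}

\emph{Step 2: Moving the interface.} Let $\Phi_\lambda$ be the flow of $\xi=\zeta hn$ at
fixed $t$. Near $\G$ it maps $(r,s)$ to $(r+\lambda h,s)$, and near $\p\Omega$ it is the
identity. Writing $W=(c,\check v,\check p)$, define
\[
W_\lambda=\big(c\circ\Phi_\lambda,\ \adj(\nabla\Phi_\lambda)\,\check v\circ\Phi_\lambda,\
\check p\circ\Phi_\lambda\big).
\]
This is a group action, and $\p_\lambda W_\lambda$ is the infinitesimal shift \eqref{dotU} of
$W_\lambda$. The velocity is a Piola transform, so it remains divergence free. For
$\vartheta\in[0,1]$, Lemma~\ref{lem:rules}(a) shows that $W_{\vartheta\eps^k}$ is admissible.
Its stretched variable is $\rho_\vartheta=\rho+\vartheta\eps^{k-1}\zeta h$, which equals
$\rho\circ\Phi_{\vartheta\eps^k}$ near $\G$.

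For a vector field $G$ put $\Phi_\lambda^*G=\nabla\Phi_\lambda^T\,G\circ\Phi_\lambda$. By
Lemma~\ref{lem:shift},
\[
\p_\lambda\big[\cF(W_\lambda)\circ\Phi_{-\lambda}\big]=\cK_F(W_\lambda)\circ\Phi_{-\lambda},
\qquad
\p_\lambda\big[\Phi_{-\lambda}^*\cG(W_\lambda)\big]=\Phi_{-\lambda}^*\cK_G(W_\lambda).
\]
Integration over $0\le\lambda\le\eps^k$ gives
\begin{align*}
\cF(W_{\eps^k})&=\cF(W)\circ\Phi_{\eps^k}
+\eps^k\int_0^1\cK_F(W_{\vartheta\eps^k})\circ\Phi_{(1-\vartheta)\eps^k}\,d\vartheta,\\
\cG(W_{\eps^k})&=\Phi_{\eps^k}^*\cG(W)
+\eps^k\int_0^1\Phi_{(1-\vartheta)\eps^k}^*\,\cK_G(W_{\vartheta\eps^k})\,d\vartheta .
\end{align*}
By \eqref{KF} and \eqref{KG}, the integrands lie in $\eps^{-1}\cB$ and $\cR$. Their profiles
depend smoothly on the additional parameter $\vartheta$, so the integrals lie in the same
classes. Hence $W_{\eps^k}$ has order $k$.

It remains to check \eqref{balanced}. Near $\G$ we have
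$\rho_1=\rho_\vartheta\circ\Phi_{(1-\vartheta)\eps^k}$. The maps $\Phi$ above tend to the
identity in $C^1$, so they do not change the limit of a family that is bounded in $L^1$. By
Lemma~\ref{lem:shift} and $\int\theta_0'\theta_0''=0$, for every $\vartheta$,
\[
\theta_0'(\rho_\vartheta)\,\cK_F(W_{\vartheta\eps^k})\to\sigma(h_t+\Lambda h)\,\delta_\G,\qquad
\cK_G(W_{\vartheta\eps^k})\to\Div(\bK_1^0Jh)+\bK_2^0Jh .
\]
These limits cancel those in \eqref{Wlimits}. So $W_{\eps^k}$ is balanced.
\end{proof}

\subsection{The Inner Correction}

\begin{lem}\label{lem:inner}
Let $U$ be balanced of order $k$. If $k=0$, assume also that $\cF(U)\in\cB$. Then there is a
triple of order $k+1$.
\end{lem}

\begin{proof}
We first note that $\mu\in\cB$ for every admissible triple. This follows from
$\theta_0''=f'(\theta_0)$ and from $\eps^2|\nabla\rho|^2=1+\eps^2|\nabla\gamma|^2$ near $\G$.

\emph{Step 1: The order parameter.} If $k=0$, we skip this step. Otherwise,
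\eqref{balanced} and Lemma~\ref{lem:rules}(b) give
\[
\cF(U)\in\eps^{k-1}\zeta\hat b(\rho,s,t)+\eps^k\cB,\qquad\int_\R\hat b\,\theta_0'\,d\rho=0 .
\]
Take $\hat b_2$ from Lemma~\ref{lem:ODE} and add $\eps^{k+1}\zeta\hat b_2(\rho,s,t)$ to $c$.
The triple stays admissible, and $\mu$ changes by an element of
$-\eps^k\zeta\hat b+\eps^{k+1}\cB$. The terms $\p_tc+v\cdot\nabla c$ and
$\Div(2\nu(c)Dv)$ change by elements of $\eps^k\cB$. So now $\cF\in\eps^k\cB$. The residual
$\cG$ has changed by an element of $\eps^{k-1}\zeta\hat b\,\theta_0'\,n+\eps^k\cB$. Since
$\int\hat b\,\theta_0'=0$, we still have $\cG\in\eps^k\cR$ and $\eps^{-k}\cG\to0$.

\emph{Step 2: Velocity and pressure.} By Lemma~\ref{lem:rules}(c),
\begin{equation}\label{Ginner}
\cG\in\eps^{k-1}\zeta\,\p_\rho\hat B(\rho,s,t)+\eps^{k+1}\cR
\end{equation}
for a decaying vector profile $\hat B$; here we use that a decaying profile with integral
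zero has a decaying primitive. Define $\hat\psi(\rho,s,t)$ by
\[
\nu(\theta_0)\,\p_\rho^2\hat\psi=\hat B\cdot n^\perp,\qquad
\hat\psi=\p_\rho\hat\psi=0\ \text{ at }\rho=0,
\]
and add to $v$ and $p$ the functions
\[
v'=\eps^{k+2}\nabla^\perp\big[\zeta\hat\psi(\rho,s,t)\big],\qquad
p'=-\eps^k\zeta\,\hat B(\rho,s,t)\cdot n .
\]
Both $\p_\rho\hat\psi$ and $\hat\psi-\rho\,\p_\rho\hat\psi$ are transition profiles, and
$\eps\rho$ is smooth in $(x,t,\eps)$. So $\eps\zeta\hat\psi\in\cA$, and the same holds for the
derivatives of $\hat\psi$ in $(s,t)$. The chain rule now gives
\[
v'\in\eps^{k+1}\cA,\qquad\p_tv'\in\eps^k\cB+\eps^{k+1}\cA,\qquad
\nabla v'\in\eps^k\zeta\,\p_\rho^2\hat\psi\;n^\perp\otimes n+\eps^{k+1}\cA .
\]
In particular the new triple is admissible. The residual $\cF$ changes by
$v'\cdot\nabla c\in\eps^k\cB$, and the inertial terms of $\cG$ change by elements of
$\eps^{k+1}\cR$. Finally, modulo $\eps^{k+1}\cR$,
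\[
-\Div(2\nu(c)Dv')+\nabla p'
=-\eps^{k-1}\zeta\big((\p_\rho\hat B\cdot n^\perp)\,n^\perp+(\p_\rho\hat B\cdot n)\,n\big)
=-\eps^{k-1}\zeta\,\p_\rho\hat B .
\]
This cancels the first term in \eqref{Ginner}. So the new triple has order $k+1$.
\end{proof}

\subsection{Existence of Approximate Solutions of Every Order}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Start with $U=(\theta_0(d/\eps),v,p_0^\sharp)$, where $v$ is a smoothing of $v_0$. Up to
negligible terms,
\[
\mu=-\theta_0'(d/\eps)\,\Delta d,\qquad
\cF(U)=\eps^{-1}\theta_0'(d/\eps)\,(\p_td+v\cdot n-\Delta d).
\]
By the second equation in \eqref{Limit2} and Lemma~\ref{lem:rules}(b), $\cF(U)\in\cB$. Moreover,
$\cG(U)\in\cR$ and $\mu\nabla c\to-\sigma\Delta d\;n\,\delta_\G$. So the first equation in
\eqref{Limit2} says that $\cG(U)\to0$. Thus $U$ is balanced of order $0$. Applying
Lemmas~\ref{lem:inner} and~\ref{lem:outer} alternately, we obtain a triple $(c,\bar v,\bar p)$
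of any given order $k$.

Negligible changes of $c$ do not affect the order. We may therefore assume that
$c=\theta_0(\rho)+\eps^2\hat b(\rho,x,t,\eps)$ with a decaying $\hat b$. Then
\[
|c-\theta_0(\rho)|\lesssim\eps^2(1+|\rho|)^m\big(1-|\theta_0(\rho)|\big)
\]
for some $m$. So for small $\eps$ we have $|c|\le1$ where $|\rho|\le2\log^2\eps$. Put
$\chi_\eps=\zeta_0(\delta\rho/\log^2\eps)$ and
\[
\bar c=\chi_\eps c+(1-\chi_\eps)\operatorname{sgn}\rho .
\]
The difference $\bar c-c$ is negligible, because $e^{-\alpha\log^2\eps}$ is smaller than every
power of $\eps$ for each $\alpha>0$. Also $|\bar c|\le1$, and $\bar c=\pm1$ where
$\pm d\ge\sqrt\eps$.
\end{proof}

\end{document}
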